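\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\toda}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Gromoll-Meyer pullbacks and Toda brackets]
{Pullbacks of the Gromoll-Meyer sphere and Toda brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Speran\c ca's theorem that two pullbacks of the
Gromoll-Meyer construction produce the exotic 8-sphere and a homotopy
10-sphere of order three. A transversality argument places both quotients in
Toda brackets whose values are classical, so no gluing maps or plumbings are
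needed.
\end{abstract}

\maketitle

\section{Introduction}

The first \emph{exotic spheres}, smooth manifolds which are topologically but
not smoothly equivalent to $S^n$, were found by Milnor \cite{Mil56} among the
linear $S^3$-bundles over $S^4$. Gromoll and Meyer \cite{GM74} later obtained
one of them from a Lie group. For columns $v,u\in\HH^2$ put
$v^*u=\bar v_1u_1+\bar v_2u_2$, and write a quaternionic unitary matrix by its
columns:
\[
Sp(2)=\{Q=(v,u)\in S^7\times S^7~|~v^*u=0\}.
\]
The group $G=S^3$ of unit quaternions acts freely by
\begin{equation}\label{eq star}
q\star(v,u)=(qv\bar q,\,qu),
\end{equation}
and the orbit space $\Sigma^7$ is the Gromoll-Meyer sphere.

Speran\c ca \cite{Spe16} pulled this action back along two equivariant maps
$S^8\to S^7$ and $S^{10}\to S^7$, and showed that the new orbit spaces are
again exotic (Theorem \ref{thm main}). His identification is an input to recent
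constructions of positively curved metrics \cite{GG26a,HLY26,CDN26}.

The proof in \cite{Spe16}, which is the only one we know of, deforms the maps
to joins and trivializes the bundles equivariantly. It then describes each
quotient by a gluing diffeomorphism of a product of spheres, and factors this
diffeomorphism to recognize the boundary of a plumbing. That these boundaries
are exotic is a separate theorem, quoted from \cite{Sch72} and going back to
Frank \cite{Fra68}.

The point of this note is that both halves of that argument, the reduction to
plumbings and the theorem on plumbings, can be replaced by one short
computation. The equation $v^*u=0$ exhibits each quotient as the zero set of a
section over a sphere bundle. Extending the section over the disc bundle gives
a null-bordism. Comparing with $\Sigma^7$ then shows that the framed bordism
class of the quotient lies, up to sign, in the Toda bracket
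$\toda{2\nu,\nu,\phi}$, where $\phi$ is the stable class of the map along which
one pulls back (Theorem \ref{thm bracket}). In the two cases at hand, these are
essentially the brackets which define Toda's elements $\epsilon$ and $\beta_1$.
Besides the Pontryagin-Thom construction, we quote only the classical
low-dimensional facts listed in section \ref{sec 8 10}.

The idea of detecting the boundary of a manifold by a Toda bracket in a Thom
complex is Frank's \cite{Fra68}; see \cite{BHS23} for a later development.
Other spin fillings of quotients of this kind are used in \cite{GG26b} to
compute Eells-Kuiper invariants. What we add is the filling by a zero set,
together with the use of $\Sigma^7$ itself as the coextension in the bracket.

\section{Equivariant Pullbacks and the Models in Dimensions 8 and 10}

We recall the construction of \cite{Spe16}. Let $S^n$, $n>7$, be the unit
sphere of the representation
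\[
V=\R^{n-7}\oplus\HH\oplus\HH,\qquad q\cdot(p,w,z)=(p,\,qw,\,qz\bar q).
\]
Call $f:S^n\to S^7$ \emph{equivariant} if $f(q\cdot x)=qf(x)\bar q$. For a
smooth equivariant $f$, the pullback of the first column projection
$Sp(2)\to S^7$ is
\[
E_f=\{(x,u)\in S^n\times S^7~|~f(x)^*u=0\}.
\]
It carries the free action $q\star(x,u)=(q\cdot x,qu)$, and we put
$\Sigma_f=E_f/G$. Regard $S^4$ as the quotient of $S^7$ by left
multiplication. We then have maps
\begin{equation}\label{diagram}
\xymatrix{
S^n\ar[d]_{f} & E_f\ar[l]\ar[r]\ar[d] & \Sigma_f\ar[d]^{F} & \\
S^7 & Sp(2)\ar[l]\ar[r] & \Sigma^7\ar[r]^{\rho} & S^4}
\end{equation}
where $F[x,u]=[f(x),u]$ and $\rho[v,u]=[u]$.

As noted in \cite{Spe16}, the diffeomorphism type of $\Sigma_f$ depends only on
the equivariant homotopy class of $f$. Indeed, a homotopy may be taken smooth
\cite[VI.4.2]{Bre72}, and the same construction over $S^n\times[0,1]$ gives a
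proper submersion onto $[0,1]$ whose fibers are the quotients.

\subsection{The two examples}
Write $y=(p,w)$. For $n=8$, so that $p\in\R$, let
\[
h_8(p,w)=p+wi\bar w .
\]
For $n=10$, identify $\R^3$ with $\operatorname{Im}\HH$. The Blakers-Massey map
$b:S^6\to S^3$ of \cite{DMR04} is
\[
b(p,w)=\frac{w}{|w|}\,e^{\pi p}\,\frac{\bar w}{|w|}
=\cos\pi|p|+\frac{\sin\pi|p|}{|p|(1-|p|^2)}\,wp\bar w .
\]
The last expression shows that it extends smoothly, by $-1$, over $w=0$. Let
\[
h_{10}(y)=e^{-1/|y|^2}\,b(y/|y|),\qquad h_{10}(0)=0 .
\]
In both cases we get a smooth equivariant map
\[
f_n(y,z)=\frac{(h_n(y),z)}{|(h_n(y),z)|}.
\]
The map $f_8$ is exactly the one in \cite{Spe16}. The map $f_{10}$ is defined
there as an equivariant smoothing of $(y,z)\mapsto(|y|\,b(y/|y|),z)$. Ours is
one such smoothing, as one sees by interpolating the radial factors, and by the
remark above the choice does not matter.

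Set $E^{11}=E_{f_8}$ and $E^{13}=E_{f_{10}}$. Let $\Theta_n$ be the group of
oriented homotopy $n$-spheres.

\begin{theorem}[Speran\c ca]\label{thm main}
The quotient $E^{11}/G$ is the unique exotic $8$-sphere. The quotient
$E^{13}/G$ is a homotopy sphere which generates the subgroup of index $2$ in
$\Theta_{10}\cong\Z/6$.
\end{theorem}

\section{Recognizing the Quotients by Framed Bordism}

Let $o$ denote the point $(0,-1)$, both in $S^7$ and in $S^n$. Since $h_n$
vanishes only at the origin, $f_8$ and $f_{10}$ satisfy $f^{-1}(o)=\{o\}$. This
is the only property of the two maps that we use in this section.

By a framing we mean a stable trivialization of the tangent bundle, so that
framed bordism is the ring $\pi_*^s$ of stable stems. Let $\nu\in\pi_3^s$ be
the image under $J$ of the generator of $\pi_3(O)\cong\Z$ given by left
multiplication of $S^3$ on $\HH$.

\begin{theorem}\label{thm bracket}
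Let $f:S^n\to S^7$ be smooth and equivariant, with $f^{-1}(o)=\{o\}$, and let
$\phi\in\pi^s_{n-7}$ be its stable class. Then $\Sigma_f$ is homeomorphic to
$S^n$, bounds a spin manifold, and has a framing whose bordism class lies in
$\pm\toda{2\nu,\nu,\phi}$.
\end{theorem}

Each entry of the bracket comes from one lemma. The first lemma accounts for
$\phi$. It is a version of the slice argument of \cite{Dur01,Spe16}.

\begin{lem}\label{lem sphere}
There are homeomorphisms $S^n\to\Sigma_f$ and $S^7\to\Sigma^7$ which identify
$f$ with $F$.
\end{lem}

\begin{proof}
For $v\in S^7\setminus\{o\}$, let $s(v)$ be the normalization of the nonzero
vector
\[
\begin{pmatrix}1\\0\end{pmatrix}
-\begin{pmatrix}v_1\\1+v_2\end{pmatrix}(1+\bar v_2)^{-1}\bar v_1 .
\]
Then $v^*s(v)=0$ and $s(qv\bar q)=qs(v)\bar q$. The points of $E_f$ over
$S^n\setminus\{o\}$ are therefore the pairs $(x,s(f(x))g)$ with $g\in G$, and
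in these coordinates the action is $q\star(x,g)=(q\cdot x,qg)$. The fiber over
$o$ is a single orbit. Hence $x\mapsto[x,s(f(x))]$ is a homeomorphism from
$S^n\setminus\{o\}$ onto the complement of a point in $\Sigma_f$, and it
extends to the one-point compactifications. The same argument applies to
$v\mapsto[v,s(v)]\in\Sigma^7$. Finally, $F[x,s(f(x))]=[f(x),s(f(x))]$.
\end{proof}

A representation $R$ of $G$ gives a vector bundle $(S^7\times R)/G$ over $S^4$,
clutched by the homomorphism $G\to SO(R)$. Let $L$ and $C$ be the bundles given
by left multiplication and by conjugation on $\HH$, and let $\sim$ denote
stable isomorphism. Conjugation by $q$ is the product of $z\mapsto qz$ and
$z\mapsto z\bar q$, and these two representations are isomorphic via
$z\mapsto\bar z$. Thus
\begin{equation}\label{eq C}
C\sim 2L .
\end{equation}

A \emph{twisted framing} of a manifold $M$ is a map $g:M\to S^4$ together with
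a stable isomorphism $TM\sim g^*(2L)$. We say that it lies over $g$. Manifolds
with twisted framings form bordism groups $\Omega_*$, which are a module over
$\pi_*^s$. By Pontryagin-Thom, these are the homotopy groups of the Thom
spectrum of the rank zero virtual bundle $\R^8-2L$. This spectrum is
$S^0\cup_{\pm2\nu}e^4$, because the attaching map is $J$ of the clutching class
\cite[Lemma 10.1]{Ada66}. So there is an exact sequence
\[
\pi^s_{k-3}\xrightarrow{\ \pm2\nu\ }\pi_k^s\xrightarrow{\ \iota\ }\Omega_k
\xrightarrow{\ c\ }\pi^s_{k-4}.
\]
Here $\iota$ gives a framed manifold the constant map. The map $c$ takes the
inverse image of a regular value of $g$, framed by means of the constant
trivializations of $g^*TS^4$ and $g^*L$ along it.

The description of Toda brackets by coextensions
\cite[Proposition 1.8]{Tod62} now reads as follows. For $t\in\Omega_7$,
$\phi\in\pi^s_{n-7}$ and $\theta\in\pi_n^s$,
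\begin{equation}\label{eq toda}
c(t)=\pm\nu\ \text{ and }\ t\phi=\pm\iota(\theta)
\quad\Longrightarrow\quad \theta\in\pm\toda{2\nu,\nu,\phi}.
\end{equation}
The bracket is a coset of $2\nu\,\pi^s_{n-3}+\pi_7^s\,\phi$.

The second lemma explains why we twist by $2L$, and so accounts for $2\nu$.

\begin{lem}\label{lem bound}
$\Sigma_f$ bounds a compact manifold $W$ which has a twisted framing over an
extension of $\rho F$. In particular, $W$ is spin.
\end{lem}

\begin{proof}
Let $\zeta\to S^4$ be the bundle given by $V$. By \eqref{eq C},
$\zeta\sim L\oplus C\sim3L$. Since
\begin{equation}\label{eq section}
(qv\bar q)^*(qu)=q\,(v^*u),
\end{equation}
the function $f(x)^*u$ defines a section of the pullback of $L$ to the sphere
bundle $S(\zeta)=(S^n\times S^7)/G$. Its zero set is $\Sigma_f$. It is
transverse to zero, because for each fixed $x$ the origin is a regular value of
$u\mapsto f(x)^*u$ on $S^7$.

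Extend it to a section over the disc bundle $D(\zeta)$ which is still
transverse to zero. Let $W$ be the zero set and $g:W\to S^4$ the projection.
Then $\partial W=\Sigma_f$, the map $g$ extends $\rho F$, and
\[
TW\oplus g^*L\cong g^*(TS^4\oplus\zeta)\sim g^*(3L).
\]
Hence $TW\sim g^*(2L)$. Every bundle over $S^4$ is spin, so $W$ is spin.
\end{proof}

The middle entry $\nu$ is supplied by the Gromoll-Meyer sphere, viewed as in
\cite{GM74} as a sphere bundle over $S^4$.

\begin{lem}\label{lem GM}
The bundle $\rho^*L$ is stably trivial, and $\Sigma^7$ has a twisted framing
over $\rho$ whose class $t\in\Omega_7$ satisfies $c(t)=\pm\nu$.
\end{lem}

\begin{proof}
By \eqref{eq section}, $v\mapsto v^*u$ defines a surjection $C\oplus C\to L$ of
real vector bundles. Its kernel $\xi$ satisfies $\xi\sim3L$, and
$\Sigma^7=S(\xi)$. This gives a stable isomorphism
\begin{equation}\label{eq 3L}
T\Sigma^7\sim\rho^*(3L)
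\end{equation}
which extends over $D(\xi)$. The framing that it induces on a fiber $S^3$ of
$\rho$ therefore extends over the fiber $D^4$.

Next, for $Q\in Sp(2)$ and $z,z'\in\HH$, formula \eqref{eq star} gives
\[
(q\star Q)\begin{pmatrix}qz\\z'\end{pmatrix}
=q\,Q\begin{pmatrix}z\\z'\end{pmatrix}.
\]
So the matrix $Q$ itself defines an isomorphism of bundles over $\Sigma^7$,
\begin{equation}\label{eq Q}
\rho^*L\oplus\HH\longrightarrow\rho^*L\oplus\rho^*L .
\end{equation}
It follows that $\rho^*L$ is stably trivial. Adding one more copy of $\rho^*L$
to \eqref{eq Q} gives $\rho^*(2L)\sim\rho^*(3L)$, which turns \eqref{eq 3L}
into a twisted framing.

The fiber of $\rho$ over $[(0,1)]$ consists of the orbits of the matrices
$\operatorname{diag}(a,1)$, $a\in S^3$. Along this fiber, and in the constant
trivializations, \eqref{eq Q} is the map $a\mapsto\operatorname{diag}(a,1)$,
which generates $\pi_3(O)$. Thus $c(t)$ is represented by $S^3$ with its
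bounding framing changed by a generator of $\pi_3(O)$. By the definition of
$J$, this is $\pm\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm bracket}]
The first two assertions are in Lemmas \ref{lem sphere} and \ref{lem bound}.
Fix a stable trivialization of $\rho^*(2L)$. For any map $e:M\to\Sigma^7$, it
identifies framings of $M$ with twisted framings over $\rho e$. We obtain a
$\pi_*^s$-linear map
\[
\kappa:\Omega_*^{\fr}(\Sigma^7)\to\Omega_*
\]
which agrees, up to sign, with $\iota$ on constant maps. We also obtain
framings of $\Sigma_f$ and $\Sigma^7$ from Lemmas \ref{lem bound} and
\ref{lem GM}, for which
\[
\kappa[\Sigma_f,F]=0,\qquad \kappa[\Sigma^7,\id]=t .
\]
Let $\theta_f\in\pi_n^s$ and $\theta_7\in\pi_7^s$ be the classes of these two
framed manifolds.

Since $\Sigma^7\simeq S^7$, we have
$\Omega_k^{\fr}(\Sigma^7)=\pi_k^s\oplus\pi^s_{k-7}$. The first summand consists
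of the constant maps, and the first coordinate forgets the map. The second
summand is the reduced group $\pi_k^s(\Sigma^7)$. For any framed homotopy
$k$-sphere $\Sigma$, the reduced part of $[\Sigma,\id]$ generates
$\pi_k^s(\Sigma)\cong\Z$, since its Hurewicz image is the fundamental class. By
Lemma \ref{lem sphere}, then,
\[
[\Sigma_f,F]=(\theta_f,\pm\phi),\qquad [\Sigma^7,\id]=(\theta_7,\pm1).
\]
Choose $\phi'=\pm\phi$ so that
\[
[\Sigma_f,F]+[\Sigma^7,\id]\,\phi'=(\theta_f+\theta_7\phi',\,0).
\]
Applying $\kappa$ gives $t\phi'=\pm\iota(\theta_f+\theta_7\phi')$. By
\eqref{eq toda}, $\theta_f+\theta_7\phi'$ lies in $\pm\toda{2\nu,\nu,\phi}$. As
$\theta_7\phi'$ belongs to the indeterminacy, $\theta_f$ lies there too.
\end{proof}

\section{The Spheres of Dimensions 8 and 10}\label{sec 8 10}

It remains to read off two brackets. We use the following classical facts. For
(a) and (b) see \cite[Chapters VI, VII, XIII, XIV]{Tod62} and
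\cite[\S1.1 and Appendix A3]{Rav86}.

\begin{itemize}
\item[(a)] $\pi_5^s=0$, and $\pi_8^s\cong(\Z/2)^2$ has basis $\epsilon$,
$\eta\sigma$. In this degree $\im J=\eta\pi_7^s=\{0,\eta\sigma\}$. By its
definition, $\epsilon\in\toda{\eta,2\nu,\nu}$.
\item[(b)] At the prime $3$, the class $\nu$ is a generator $\alpha_1$ of
$\Z/3$. The bracket $\toda{\alpha_1,\alpha_1,\alpha_1}$ consists of a single
element $\pm\beta_1\in\pi_{10}^s$, of order $3$. In degree $10$, $\im J=0$.
\item[(c)] $\Theta_8\cong\Z/2$ and $\Theta_{10}\cong\Z/6$. Taking the bordism
class of any framing defines a homomorphism $\Theta_n\to\pi_n^s/\im J$
\cite{KM63}.
\item[(d)] Some homotopy $10$-sphere does not bound a spin manifold
\cite{Mil65}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm bracket}, both quotients are homotopy spheres.

Up to a rescaling of coordinates, $f_8$ is the join of the Hopf map
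$w\mapsto wi\bar w$ with an identity map, so $\phi=\eta$. The standard shuffling
and symmetry rules for stable brackets \cite[Chapter III]{Tod62} and (a) give
\[
\toda{2\nu,\nu,\eta}\subset\toda{\nu,2\nu,\eta}=\toda{\eta,2\nu,\nu}
=\epsilon+\{0,\eta\sigma\}.
\]
This set is disjoint from $\im J$. By Theorem \ref{thm bracket} and (c),
$E^{11}/G$ is the nonzero element of $\Theta_8$.

The map $f_{10}$ is homotopic to the join of $b$ with an identity map. The
inverse image $b^{-1}(1)$ is the great sphere $\{p=0\}=S^3\subset S^6$, and the
derivative of $b$ normal to it is $p\mapsto\pi\,wp\bar w$. So $b$ corresponds,
under Pontryagin-Thom, to the standard $S^3$ with its normal framing changed by
conjugation. By \eqref{eq C}, $\phi=\pm2\nu$. At the prime $3$, (b) gives
\[
\toda{2\nu,\nu,2\nu}=\pm\toda{\alpha_1,\alpha_1,\alpha_1},
\]
which does not contain zero. By Theorem \ref{thm bracket} and (c), the order of
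$E^{13}/G$ in $\Theta_{10}$ is $3$ or $6$. This sphere bounds a spin manifold,
and hence so do all its multiples. By (d) it cannot generate $\Theta_{10}$. Its
order is therefore $3$, and it generates the subgroup of index $2$.
\end{proof}

\begin{thebibliography}{DMR04}

\bibitem[Ada66]{Ada66}
J.~F. Adams.
\newblock On the groups $J(X)$. IV.
\newblock {\em Topology}, 5:21--71, 1966.

\bibitem[BHS23]{BHS23}
R.~Burklund, J.~Hahn, and A.~Senger.
\newblock On the boundaries of highly connected, almost closed manifolds.
\newblock {\em Acta Math.}, 231:205--344, 2023.

\bibitem[Bre72]{Bre72}
G.~Bredon.
\newblock {\em Introduction to Compact Transformation Groups}.
\newblock Academic Press, 1972.

\bibitem[CDN26]{CDN26}
Z.~Chen, S.~Deng, and J.~Ni.
\newblock Positive sectional curvature on all smooth homotopy 13-spheres.
\newblock arXiv:2611.10535, 2026.

\bibitem[DMR04]{DMR04}
C.~Dur\'an, A.~Mendoza, and A.~Rigas.
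\newblock Blakers-Massey elements and exotic diffeomorphisms of $S^6$ and
$S^{14}$ via geodesics.
\newblock {\em Trans. Amer. Math. Soc.}, 356:5025--5043, 2004.

\bibitem[Dur01]{Dur01}
C.~Dur\'an.
\newblock Pointed wiedersehen metrics on exotic spheres and diffeomorphisms of
$S^6$.
\newblock {\em Geom. Dedicata}, 88:199--210, 2001.

\bibitem[Fra68]{Fra68}
D.~L. Frank.
\newblock An invariant for almost-closed manifolds.
\newblock {\em Bull. Amer. Math. Soc.}, 74:562--567, 1968.

\bibitem[GG26a]{GG26a}
F.~Galaz-Garc\'ia.
\newblock Positive sectional curvature on the exotic 8-sphere and order-three
homotopy 10-spheres.
\newblock arXiv:2609.38126, 2026.

\bibitem[GG26b]{GG26b}
F.~Galaz-Garc\'ia.
\newblock Positive sectional curvature on exotic spheres in infinitely many
dimensions.
\newblock arXiv:2610.31528, 2026.

\bibitem[GM74]{GM74}
D.~Gromoll and W.~Meyer.
\newblock An exotic sphere with nonnegative sectional curvature.
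\newblock {\em Ann. of Math.}, 100:401--406, 1974.

\bibitem[HLY26]{HLY26}
Y.-H. He, Z.~Liu, and S.-T. Yau.
\newblock Hitchin's $\alpha$-invariant and positive sectional curvature on
homotopy 9-spheres.
\newblock arXiv:2610.33474, 2026.

\bibitem[KM63]{KM63}
M.~Kervaire and J.~Milnor.
\newblock Groups of homotopy spheres. I.
\newblock {\em Ann. of Math.}, 77:504--537, 1963.

\bibitem[Mil56]{Mil56}
J.~Milnor.
\newblock On manifolds homeomorphic to the 7-sphere.
\newblock {\em Ann. of Math.}, 64:399--405, 1956.

\bibitem[Mil65]{Mil65}
J.~Milnor.
\newblock Remarks concerning spin manifolds.
\newblock In {\em Differential and Combinatorial Topology}, pages 55--62.
Princeton University Press, 1965.

\bibitem[Rav86]{Rav86}
D.~Ravenel.
\newblock {\em Complex Cobordism and Stable Homotopy Groups of Spheres}.
\newblock Academic Press, 1986.

\bibitem[Sch72]{Sch72}
R.~Schultz.
\newblock Circle actions on homotopy spheres bounding plumbing manifolds.
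\newblock {\em Proc. Amer. Math. Soc.}, 36:297--300, 1972.

\bibitem[Spe16]{Spe16}
L.~D. Speran\c ca.
\newblock Pulling back the Gromoll-Meyer construction and models of exotic
spheres.
\newblock {\em Proc. Amer. Math. Soc.}, 144:3181--3196, 2016. arXiv:1010.6039.

\bibitem[Tod62]{Tod62}
H.~Toda.
\newblock {\em Composition Methods in Homotopy Groups of Spheres}.
\newblock Annals of Mathematics Studies 49. Princeton University Press, 1962.

\end{thebibliography}
\end{document}
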